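\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}

\newcommand{\rg}{\mathsf{r}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\Cc}{\mathcal{C}_\mathsf{c}}
\newcommand{\Cr}{\mathcal{C}^*_\mathsf{r}}
\newcommand{\LL}{\mathcal{L}}

\title{Nuclearity Without the Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Fell bundle over an inverse semigroup can have a nuclear reduced C*-algebra without having the approximation property, so the converse to a theorem of Buss and Mart\'inez is false.  The counterexamples come from non-Hausdorff \'etale groupoids, whose C*-algebras can be taken to be commutative or simple.  We further determine exactly which second countable \'etale groupoids do have the approximation property, by computing the optimal bound in its definition from the groups of limits of sequences of units.  In particular, the converse does hold when these groups have bounded torsion, e.g.\ for effective groupoids on manifolds.
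\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}

Exel's approximation property \cite{Exel1997} is the standard form of amenability for Fell bundles.  It asks for a bounded net of square summable sections that are asymptotically invariant.  Over a discrete group, it captures nuclearity exactly: the reduced C*-algebra of a Fell bundle is nuclear if and only if the unit fibre is nuclear and the bundle has the approximation property (see \cite{AbadieBussFerraro2022}).  For the trivial line bundle over a Hausdorff \'etale groupoid, the corresponding property is just topological amenability (see \cite{Kranz2022}), which is again equivalent to nuclearity (see \cite{ADR2000}).

In \cite{BussMartinez2023}, Buss and Mart\'inez extended the approximation property to Fell bundles over arbitrary inverse semigroups, and thereby to non-Hausdorff \'etale groupoids.  They proved that it still implies nuclearity of the reduced C*-algebra, provided the unit fibre is nuclear.  This left open the problem of whether nuclearity in turn implies the approximation property.

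Here we show that it does not, and we identify the precise obstruction for groupoids.  Let $\Lambda(G)$ be the infimum of the bounds attained by nets witnessing the approximation property for a second countable \'etale groupoid $G$.  When $G$ is not Hausdorff, a sequence of units can converge to a whole subgroup of the isotropy at some unit $x$.  Call these subgroups the limit groups at $x$.  Our main result (Theorems \ref{Duality} and \ref{Main}) says that, whenever $\Cr(G)$ is nuclear,
\[\Lambda(G)=\sup\sum_{\gamma}\psi(\gamma).\]
The supremum runs over all units $x$ and all finitely supported functions $\psi$ on the isotropy at $x$ for which $\gamma\mapsto\nu\{H:\gamma\in H\}-\psi(\gamma)$ is positive definite, for some probability measure $\nu$ on the limit groups at $x$.  Unless some unit has uncountably many infinite locally finite limit groups, this is simply the supremum of the orders of the finite limit groups.

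Consequently, nuclearity and the approximation property agree for many groupoids of interest, including those with torsion-free isotropy and all effective groupoids on manifolds.  On the other hand, we obtain groupoids with compact unit space and $\Lambda(G)=\infty$ for which $\Cr(G)$ is commutative, or simple and nuclear.  The approximation property can even fail when there are no non-trivial finite limit groups at all.  Our characterisation concerns groupoids, and we do not attempt one for Fell bundles with noncommutative unit fibre.

\subsection*{Related Work}

Nuclearity for non-Hausdorff \'etale groupoids was characterised by Buss and Mart\'inez in \cite{BussMartinez2025} and independently by Brix, Gonzales, Hume and Li in \cite{BGHL2025}.  Both papers show it to be equivalent to a form of amenability related to that of \cite{Renault2015}, and we use this as our starting point.  As pointed out in \cite{BussMartinez2025}, the square summable functions that nuclearity provides are Borel but need not lie in the convolution algebra.  Our results determine when they can be replaced by a bounded net that does.

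Limit groups are the units of the Hausdorff cover, which was built by Timmermann \cite{Timmermann2011} from Fell's compactification \cite{Fell1962} and studied further in \cite{BGHL2025}.  Hume \cite{Hume2025} used their quasi-regular representations to reduce questions about the singular ideal to the isotropy, and our reduction of $\Lambda(G)$ to the isotropy is in the same spirit.  Groupoids on manifolds were likewise singled out in \cite{Hume2026}, following an observation of Gonzales.

\subsection*{Motivation}

The obstruction is already visible in a very small example.  Take $\mathbb{N}\cup\{\infty\}$ and replace $\infty$ with a finite group $K$, in such a way that the sequence $1,2,3,\ldots$ converges to every element of $K$.  The convolution algebra of this groupoid consists of the functions $b$ satisfying
\[\lim_nb(n)=\sum_{k\in K}b(k).\]
This fits perfectly with invariant probability measures, as we can give each $n$ mass $1$ and each $k\in K$ mass $1/|K|$.

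To turn these measures into unit vectors we would normally take square roots, but doing so takes us out of the convolution algebra.  Indeed, if $b$ has constant value $1/\sqrt{|K|}$ on $K$ then $b(n)^2$ converges to $|K|$ rather than $1$.  We can postpone this overshoot to arbitrarily large $n$, so it does not affect weak convergence.  It does, however, force the bound in the approximation property to be at least $|K|$.  A disjoint union of such groupoids, with larger and larger $K$, is thus a first counterexample.

This raises two further questions.  The first is whether the failure is merely an artefact of the non-compact unit space or the abundance of ideals.  We will see that it is not.  The second is what happens when $K$ is infinite.  One might expect matters to get worse, but an almost invariant vector on an infinite amenable group can be chosen to have sum zero, so the overshoot disappears.  In general, we must arrange such cancellation for all limit groups simultaneously, and most of our work goes into deciding when this can be done.

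\section{Preliminaries}

We make the following standing assumption.
\begin{center}
\textbf{Throughout, $G$ is a second countable \'etale groupoid\\ whose unit space $X$ is locally compact and Hausdorff.}
\end{center}

\subsection{Convolution}

We denote the source and range maps by $\so$ and $\rg$.  For $x,y\in X$, we write $xG=\rg^{-1}\{x\}$ and $xGy=xG\cap\so^{-1}\{y\}$.  A \emph{slice} is a subset on which $\so$ and $\rg$ are injective.  As $G$ is covered by countably many open slices, each $xG$ is countable.

Let $\Cc$ be the linear span of the compactly supported continuous functions on open slices, extended by zero to $G$.  This is a *-algebra where
\[ab(\gamma)=\sum_{\alpha\beta=\gamma}a(\alpha)b(\beta)\qquad\text{and}\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}.\]
We view its reduced completion $\Cr(G)$ as an algebra of functions on $G$ with the same operations, whose norm dominates the supremum norm $\|\cdot\|_\infty$ (see \cite[Proposition II.4.2]{Renault1980} and, for non-Hausdorff groupoids, \cite{Bice2023}).

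For any function $b$ on $G$, let $b_x$ denote its restriction to $xG$.  This is finitely supported when $b\in\Cc$.  Each $\gamma\in G$ takes a function $v$ on $\so(\gamma)G$ to the function $\gamma v$ on $\rg(\gamma)G$ given by $\gamma v(\alpha)=v(\gamma^{-1}\alpha)$.  For $b\in\Cc$, we then have
\begin{equation}\label{Square}
bb^*(\gamma)=\langle b_{\rg(\gamma)},\gamma b_{\so(\gamma)}\rangle,
\end{equation}
where the inner product is that of $\ell^2$.  By the Cauchy-Schwarz inequality,
\begin{equation}\label{UnitSup}
\|bb^*\|_\infty=\sup_{x\in X}bb^*(x).
\end{equation}

\subsection{Amenability}

We use the Borel form of amenability from \cite{Renault2015}.

\begin{dfn}
We call $G$ \emph{amenable} if there are Borel functions $g^n:G\rightarrow[0,1]$, for $n\in\mathbb{N}$, such that $\|g^n_x\|_1=1$, for all $x\in X$, and, for all $\gamma\in G$,
\[\|g^n_{\rg(\gamma)}-\gamma g^n_{\so(\gamma)}\|_1\rightarrow0.\]
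\end{dfn}

As $xGx$ acts freely on $xG$, this implies that each isotropy group $xGx$ is amenable.  The following is \cite[Theorem A]{BussMartinez2025} (see also \cite[Theorems 6.5 and 6.6]{BGHL2025}).

\begin{thm}\label{Nuclear}
$\Cr(G)$ is nuclear if and only if $G$ is amenable.
\end{thm}

\subsection{The Approximation Property}

Let $(A_s)_{s\in S}$ be a Fell bundle over a unital inverse semigroup $S$.  For $s\in S$, let $1_s\in A_1''$ be the support projection of the ideal generated by the fibres $A_e$ over idempotents $e\leq s$.  As in \cite{BussMartinez2023}, the bundle has the \emph{approximation property} if there is a net of finitely supported functions $\xi_\lambda$ on $S$, with $\xi_\lambda(s)\in A_{ss^*}$, such that
\begin{equation}\label{AP}
\sup_\lambda\Big\|\sum_{p,t\in S}1_{pt^*}\xi_\lambda(p)^*\xi_\lambda(t)\Big\|<\infty\qquad\text{and}\qquad\sum_{p,t\in S}1_{p(st)^*}\xi_\lambda(p)^*a\xi_\lambda(t)\rightarrow a
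\end{equation}
in the weak* topology of $A_s''$, for all $s\in S$ and $a\in A_s$.

Now let $S$ be any basis of open slices of $G$ which contains $X$ and is closed under products and inverses.  The spaces $A_s=\mathcal{C}_0(s)$ form a Fell bundle over $S$ with unit fibre $\mathcal{C}_0(X)$ and reduced C*-algebra $\Cr(G)$.  We say \emph{$G$ has the approximation property} if this bundle does.  The nuclearity theorem of \cite{BussMartinez2023} and Theorem \ref{Nuclear} then yield
\begin{equation}\label{APAmenable}
G\text{ has the approximation property}\qquad\Rightarrow\qquad G\text{ is amenable}.
\end{equation}

It will be convenient to restate \eqref{AP} in terms of functions on $G$.

\begin{dfn}
Let $\Lambda(G)$ be the infimum of those $C$ for which there is a net $(b_\lambda)\subseteq\Cc$ such that $\|b_\lambda b_\lambda^*\|_\infty\leq C$ and, for every Borel probability measure $m$ on $G$,
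\[\int b_\lambda b_\lambda^*\,dm\rightarrow1.\]
If there is no such $C$ then we let $\Lambda(G)=\infty$.
\end{dfn}

Taking $m$ to be a point mass, we see that $b_\lambda b_\lambda^*$ must converge to $1$ pointwise.

\begin{prp}
$G$ has the approximation property if and only if $\Lambda(G)<\infty$.
\end{prp}

\begin{proof}
Given finitely supported $\xi$ with $\xi(p)\in\mathcal{C}_0(\rg[p])$, for all $p\in S$, let
\[b(\gamma)=\sum_{p\ni\gamma}\overline{\xi(p)(\rg(\gamma))}.\]
The functions $b$ arising in this way form a subspace of $\Cr(G)$ containing $\Cc$.  Here $1_s$ is the characteristic function of $s\cap X$, so $1_{pt^*}(x)=1$ precisely when $p\cap t$ meets $xG$.  Thus the first sum in \eqref{AP} is the restriction of $bb^*$ to $X$, while the second is the pointwise product of $a$ and $bb^*$ on $s$.

By \eqref{UnitSup}, it follows that \eqref{AP} says the functions $b_\lambda b_\lambda^*$ are uniformly bounded and $\int(b_\lambda b_\lambda^*-1)a\,dm\rightarrow0$, for all $s\in S$, $a\in\mathcal{C}_0(s)$ and finite measures $m$ on $s$.  The measures $a\,dm$ span a norm dense subspace of the complex Borel measures on $G$.  So for bounded nets, this is the convergence in the definition of $\Lambda(G)$.  Lastly, as $\Cc$ is dense in $\Cr(G)$, each $b_\lambda b_\lambda^*$ is a uniform limit of functions $cc^*$ with $c\in\Cc$.  It therefore makes no difference if we require the net to lie in $\Cc$.
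\end{proof}

\section{Limit Groups}

Following \cite{Fell1962}, we call a sequence \emph{primitive} if all its cluster points in $G$ are limits.

\begin{dfn}
A \emph{limit group} at $x\in X$ is the set of all limits in $G$ of some primitive sequence in $X$ converging to $x$.  We denote the set of limit groups at $x$ by $\LL_x$.
\end{dfn}

As $X$ is Hausdorff and the groupoid operations are continuous, each $H\in\LL_x$ is indeed a subgroup of $xGx$.  If $x_n\rightarrow x$ in $X$ and $U$ is an open slice containing $\gamma\in xGx$ then, as $\rg$ is a homeomorphism on $U$,
\begin{equation}\label{Eventually}
x_n\rightarrow\gamma\qquad\Leftrightarrow\qquad x_n\in U\text{ for all sufficiently large }n.
\end{equation}
So $(x_n)$ is primitive precisely when it is eventually inside or eventually outside each such $U$, and it suffices to check one $U$ for each $\gamma$.  As $xGx$ is countable, every sequence converging in $X$ thus has a primitive subsequence.  Also, constant sequences show that $\LL_x$ always contains the trivial group $\{x\}$.

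We topologise the subsets of a countable group by identifying them with their characteristic functions under pointwise convergence.

\begin{prp}\label{Invariant}
Each $\LL_x$ is compact and $\gamma^{-1}\LL_x\gamma=\LL_y$, for all $\gamma\in xGy$.
\end{prp}

\begin{proof}
List $xGx$ as $\gamma_1,\gamma_2,\ldots$ and take open slices $U_i\ni\gamma_i$, as well as a decreasing neighbourhood base $(V_n)$ at $x$ in $X$.  Say $H$ lies in the closure of $\LL_x$.  For each $n$, some limit group agrees with $H$ on $\gamma_1,\ldots,\gamma_n$.  A sufficiently late term $x_n$ of a sequence defining that limit group lies in $V_n$ and satisfies $x_n\in U_i\Leftrightarrow\gamma_i\in H$, for all $i\leq n$.  Then $(x_n)$ is primitive with limit group $H$, so $\LL_x$ is closed and hence compact.

Now take $\gamma\in xGy$ and a primitive sequence $(x_n)$ with limit group $H\in\LL_x$.  After discarding finitely many terms, we have $\alpha_n\rightarrow\gamma$ with $\rg(\alpha_n)=x_n$.  Let $y_n=\alpha_n^{-1}x_n\alpha_n=\so(\alpha_n)$.  A subsequence of $(x_n)$ converges to $h$ if and only if the corresponding subsequence of $(y_n)$ converges to $\gamma^{-1}h\gamma$.  Thus $\gamma^{-1}H\gamma\in\LL_y$, and the reverse inclusion follows by symmetry.
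\end{proof}

The next observation will let us make Borel choices involving limit groups.

\begin{prp}\label{Patterns}
Take open slices $U_1,\ldots,U_n$ and $I\subseteq\{1,\ldots,n\}$ and let
\[X_I=\{z\in X:\forall i\leq n\ (z\in U_i\Leftrightarrow i\in I)\}.\]
If each $U_i$ contains some $\gamma_i\in xGx$ then
\[x\in\mathrm{cl}(X_I)\qquad\Leftrightarrow\qquad\exists H\in\LL_x\ (I=\{i:\gamma_i\in H\}).\]
\end{prp}

\begin{proof}
Any sequence in $X_I$ converging to $x$ has a primitive subsequence, whose limit group is as required, by \eqref{Eventually}.  Conversely, any primitive sequence with such a limit group is eventually in $X_I$.
\end{proof}

Limit groups record exactly how functions in $\Cc$ fail to be continuous on $X$.  This is well known (see \cite{BGHL2025}), but the proof is short.

\begin{prp}
If $(x_n)$ is primitive with limit group $H$ then, for all $a\in\Cc$,
\begin{equation}\label{LimitSum}
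a(x_n)\rightarrow\sum_{h\in H}a(h).
\end{equation}
\end{prp}

\begin{proof}
By linearity, we may assume $a$ is continuous on an open slice $U$ and vanishes outside some compact $K\subseteq U$.  If $H$ meets $U$ then it does so in a single point $h$, and $a(x_n)\rightarrow a(h)$.  Otherwise $(x_n)$ has no cluster point in $K$, so it is eventually outside $K$ and both sides of \eqref{LimitSum} are eventually zero.
\end{proof}

\begin{cor}\label{Lower}
If $H$ is a finite limit group then $|H|\leq\Lambda(G)$.
\end{cor}

\begin{proof}
If $(b_\lambda)\subseteq\Cc$ and $\|b_\lambda b_\lambda^*\|_\infty\leq C$ then $\sum_{h\in H}b_\lambda b_\lambda^*(h)\leq C$, by \eqref{LimitSum}.  If $b_\lambda b_\lambda^*$ also converges to $1$ on $H$ then it follows that $|H|\leq C$.
\end{proof}

\section{Approximation Constants}

\subsection{Groups}

First we define and compute an analogue of $\Lambda(G)$ for a single group.
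\begin{center}
\textbf{In this subsection, $\Gamma$ is a countable amenable group and\\ $\LL$ is a compact set of subgroups containing the trivial group $\{e\}$.}
\end{center}
As $\Gamma$ is amenable, $\Cr(\Gamma)$ is also its full C*-algebra, and it contains positive elements converging to $1$ pointwise.  For any positive definite function $\varphi$ on $\Gamma$, the map $a\mapsto\sum_\gamma a(\gamma)\varphi(\gamma)$ on finitely supported functions thus extends to a positive functional on $\Cr(\Gamma)$.  In particular, each subgroup $H$ defines a state $\omega_H$ which, for finitely supported $a$, is given by
\[\omega_H(a)=\sum_{h\in H}a(h).\]
For every $a\in\Cr(\Gamma)$, the function $\widehat{a}(H)=\omega_H(a)$ is a uniform limit of locally constant functions and is hence continuous on $\LL$.

\begin{dfn}
Let $\Lambda(\Gamma,\LL)\in[1,\infty]$ be the infimum of those $C$ such that, for all finite $F\subseteq\Gamma$ and $\delta>0$, there is some positive $a\in\Cr(\Gamma)$ with
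\[\max_{\gamma\in F}|a(\gamma)-1|<\delta\qquad\text{and}\qquad\max_{H\in\LL}\omega_H(a)\leq C.\]
\end{dfn}

\begin{prp}\label{Rational}
For any $C>\Lambda(\Gamma,\LL)$, finite $F\subseteq\Gamma$ and $\delta>0$, there is a non-zero finitely supported $w:\Gamma\rightarrow\mathbb{Q}[i]$ such that $v=w/\|w\|_2$ satisfies
\begin{equation}\label{GoodVector}
\max_{\gamma\in F}|\langle v,\gamma v\rangle-1|<\delta\qquad\text{and}\qquad\max_{H\in\LL}\sum_{h\in H}\langle v,hv\rangle<C.
\end{equation}
\end{prp}

\begin{proof}
Apply the definition to $F\cup\{e\}$ with a smaller $C$ and a sufficiently small $\delta$.  After rescaling, this yields positive $a$ with $a(e)=1$, $|a-1|<\delta$ on $F$ and $\max\widehat{a}<C$.  If $w$ is close to $\sqrt{a}$ in $\Cr(\Gamma)$ then $ww^*$ is close to $a$, and hence so is $vv^*=ww^*/ww^*(e)$.  As $vv^*(\gamma)=\langle v,\gamma v\rangle$ and each $\omega_H$ is a state, \eqref{GoodVector} follows.
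\end{proof}

For any finite positive measure $\nu$ on $\LL$, let
\[\varphi_\nu(\gamma)=\nu\{H\in\LL:\gamma\in H\}.\]
This is the positive definite function corresponding to $\omega_\nu=\int\omega_H\,d\nu$.  We call a finitely supported function $\psi$ on $\Gamma$ an \emph{$\LL$-minorant} if $\varphi_\nu-\psi$ is positive definite, for some probability measure $\nu$ on $\LL$.  In this case $\psi=\psi^*$, so its sum is real.

\begin{thm}\label{Duality}
The constant $\Lambda(\Gamma,\LL)$ is given by
\[\Lambda(\Gamma,\LL)=\sup\Big\{\sum_{\gamma\in\Gamma}\psi(\gamma):\psi\text{ is an $\LL$-minorant}\Big\}.\]
\end{thm}

\begin{proof}
If $\psi$ is an $\LL$-minorant, witnessed by $\nu$, then, for all positive $a\in\Cr(\Gamma)$,
\[\sum_\gamma a(\gamma)\psi(\gamma)\leq\omega_\nu(a)\leq\max\widehat{a}.\]
Letting $a$ approach $1$ on the support of $\psi$ yields $\sum_\gamma\psi(\gamma)\leq\Lambda(\Gamma,\LL)$.

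Conversely, take real $C<\Lambda(\Gamma,\LL)$.  Then we have finite $F\subseteq\Gamma$ and $\delta>0$ for which the following subsets of $\mathbb{C}^F\times\mathcal{C}(\LL,\mathbb{R})$ are disjoint.
\begin{align*}
P&=\{(a|_F,\widehat{a}):a\in\Cr(\Gamma)\text{ is positive}\}.\\
O&=\{(z,f):\|z-1\|_\infty<\delta\text{ and }\max f<C\}.
\end{align*}
As $P$ is a convex cone and $O$ is open and convex, the Hahn-Banach theorem yields a continuous real linear functional $\ell$ that is non-negative on $P$ and negative on $O$.  For some real measure $\nu$ on $\LL$ and some $\psi$ supported on $F$, we can write
\[\ell(z,f)=\int f\,d\nu-\mathrm{Re}\sum_\gamma z(\gamma)\psi(\gamma).\]
Subtracting non-negative functions from $f$ keeps us in $O$, so $\nu$ must be positive.  By amenability, we have positive $a$ with $|a-1|<\delta$ on $F$.  Then $\ell(a|_F,C-1)<0\leq\ell(a|_F,\widehat{a})$, so $\nu\neq0$.  We may thus rescale $\ell$ to make $\nu$ a probability measure.

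Evaluating $\ell$ at $(1,C')$, for constants $C'<C$, now shows that $C\leq\mathrm{Re}\sum_\gamma\psi(\gamma)$.  Let $\psi'=\frac{1}{2}(\psi+\psi^*)$, so $C\leq\sum_\gamma\psi'(\gamma)$.  As $\ell$ is non-negative on $P$,
\[\sum_\gamma a(\gamma)\psi'(\gamma)=\mathrm{Re}\sum_\gamma a(\gamma)\psi(\gamma)\leq\omega_\nu(a),\]
for all positive $a$.  This means $\varphi_\nu-\psi'$ is positive definite, so $\psi'$ is an $\LL$-minorant.
\end{proof}

In most cases, the infinite groups in $\LL$ contribute nothing to this supremum.

\begin{prp}\label{Countable}
If only countably many groups in $\LL$ are both infinite and locally finite then
\[\Lambda(\Gamma,\LL)=\sup\{|H|:H\in\LL\text{ is finite}\}.\]
\end{prp}

\begin{proof}
Denote the right hand side by $M$.  The characteristic function of any finite $H\in\LL$ is an $\LL$-minorant, so $M\leq\Lambda(\Gamma,\LL)$.

For the reverse inequality, assume $M<\infty$ and take an $\LL$-minorant $\psi$, witnessed by $\nu$.  Any group that is not locally finite contains an infinite finitely generated subgroup, and $\Gamma$ has only countably many of these.  So we have countably many infinite subgroups $L_1,L_2,\ldots$ such that every infinite $H\in\LL$ contains one of them.  Accordingly, we can write $\nu=\sum_{k\geq0}\nu_k$, where $\nu_0$ is concentrated on the finite groups and, for $k\geq1$, $\nu_k$ is concentrated on the groups containing $L_k$.

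Let $z\in\Cr(\Gamma)''$ be the central projection in the bidual for which $z\Cr(\Gamma)''$ is the group von Neumann algebra.  Call a functional $\omega$ on $\Cr(\Gamma)$ \emph{regular} if $\omega=\omega(z\,\cdot)$.  The regular functionals form the Fourier algebra, i.e.\ the norm closure of the functionals given by finitely supported functions.  In particular, they vanish at infinity on $\Gamma$.  Also $\omega_{\nu_0}$ is regular, as $\Gamma$ has only countably many finite subgroups.

For $k\geq1$, consider the regular positive functional $\omega=\omega_{\nu_k}(z\,\cdot)\leq\omega_{\nu_k}$.  For all $l\in L_k$, viewed as unitaries in $\Cr(\Gamma)$,
\[\omega((1-l)^*(1-l))\leq\omega_{\nu_k}((1-l)^*(1-l))=0,\]
so $\omega(l)=\omega(1)$, by the Cauchy-Schwarz inequality.  As $L_k$ is infinite, it follows that $\omega(1)=0$ and hence $\omega=0$.  Thus $\omega_\nu(z\,\cdot)=\omega_{\nu_0}$.

For any positive $a\in\Cr(\Gamma)$, we can now apply the positive functional given by $\varphi_\nu-\psi$ to $za$.  As $|a(h)|\leq a(e)$, for all $h\in\Gamma$, this yields
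\[\sum_\gamma a(\gamma)\psi(\gamma)\leq\omega_{\nu_0}(a)\leq Ma(e).\]
Letting $a$ approach $1$ pointwise, we get $\sum_\gamma\psi(\gamma)\leq M$.  Thus $\Lambda(\Gamma,\LL)\leq M$, by Theorem \ref{Duality}.
\end{proof}

\subsection{Groupoids}

Now we can show that the isotropy accounts for all of $\Lambda(G)$.

\begin{thm}\label{Main}
If $G$ is amenable then
\[\Lambda(G)=\sup_{x\in X}\Lambda(xGx,\LL_x).\]
\end{thm}

\begin{proof}
For any $b\in\Cc$, the restriction of $bb^*$ to $xGx$ is finitely supported and positive definite, by \eqref{Square}, and is hence a positive element of $\Cr(xGx)$.  Its sum over any $H\in\LL_x$ is at most $\|bb^*\|_\infty$, by \eqref{LimitSum}.  This shows that $\Lambda(xGx,\LL_x)\leq\Lambda(G)$.

Conversely, take real $C>\sup_x\Lambda(xGx,\LL_x)$, a Borel probability measure $m$ on $G$ and $\delta>0$.  We will find $c\in\Cc$ with
\begin{equation}\label{Goal}
\|cc^*\|_\infty\leq C\qquad\text{and}\qquad m\{\gamma\in G:|cc^*(\gamma)-1|>2\delta\}\leq2\delta.
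\end{equation}
This implies $\int|cc^*-1|\,dm\leq2\delta(C+2)$.  As $m$ could be the average of any finitely many probability measures, we then obtain a net witnessing $\Lambda(G)\leq C$.

\emph{Step 1: measures on orbits.}
By amenability, we have Borel $g:G\rightarrow[0,1]$ with $\|g_x\|_1=1$, for all $x\in X$, such that $\|g_{\rg(\gamma)}-\gamma g_{\so(\gamma)}\|_1<\delta$ on a set of measure greater than $1-\delta$.  Given a finite union $K$ of open slices with $X\subseteq K$, we can modify $g$ by moving the mass of each $g_x$ outside $K$ to $x$.  As $K$ increases to $G$ along a sequence, these modifications converge to $g_x$ in $\ell^1$, for each $x$.  We may therefore assume that $g$ is supported in such a set $K$ and that $m(E)>1-\delta$, where
\[E=\{\gamma\in K:\|g_{\rg(\gamma)}-\gamma g_{\so(\gamma)}\|_1<\delta\}.\]
For $x,y\in X$, let $p(x,y)=\sum_{\alpha\in xGy}g(\alpha)$.  Each $p(x,\cdot)$ is then a finitely supported probability vector.  For $\gamma\in E\cap xGx'$, we have $\sum_y|p(x,y)-p(x',y)|<\delta$ and hence
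\begin{equation}\label{Overlap}
1-\delta\leq\sum_y\min(p(x,y),p(x',y))\leq\sum_y\sqrt{p(x,y)p(x',y)}\leq1.
\end{equation}
Fix an ordering of the slices making up $K$.  Whenever $p(x,y)>0$, let $\alpha_{xy}$ be the element of $xGy$ in the first of these slices that meets $xGy$.

\emph{Step 2: vectors on the isotropy.}
As $K^{-1}KK$ is a finite union of open slices, $F_y=yGy\cap K^{-1}KK$ is finite, for each $y\in X$.  By Proposition \ref{Rational}, we have a finitely supported unit vector $v_y$ on $yGy$ satisfying \eqref{GoodVector} for $F_y$ and $\LL_y$.

We claim that $v_y$ can be chosen to depend on $y$ in a Borel way.  To see this, enumerate the tuples $(U_1,\ldots,U_n,q_1,\ldots,q_n)$, where the $U_i$'s come from a countable basis of open slices and the $q_i$'s come from $\mathbb{Q}[i]$.  Say that such a tuple \emph{works} at $y$ if each $U_i$ contains some $\gamma_i\in yGy$, the function $w=\sum_iq_i\delta_{\gamma_i}$ is non-zero and $w/\|w\|_2$ satisfies \eqref{GoodVector} for $F_y$ and $\LL_y$.  Some tuple works at each $y$.  The set of $y$ for which each $U_i$ meets $yGy$ is Borel, and for such $y$,
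\[\langle w,\gamma w\rangle=\sum_{\gamma_i\gamma_j^{-1}=\gamma}q_i\overline{q_j}\qquad\text{and}\qquad\sum_{h\in H}\langle w,hw\rangle=\sum_{\gamma_i\gamma_j^{-1}\in H}q_i\overline{q_j}.\]
If $\gamma\in yGy$ lies in an open slice $W$ then $\gamma_i\gamma_j^{-1}=\gamma$ precisely when $y$ lies in the open set $U_i^{-1}WU_j$.  So $\|w\|_2$ and the first condition in \eqref{GoodVector} are Borel in $y$.  So is the second condition, by Proposition \ref{Patterns} applied to the slices $U_iU_j^{-1}$.  Thus each tuple works on a Borel set, and defining $v_y$ from the first tuple that works at $y$ proves the claim.

\emph{Step 3: a Borel witness.}
Define a Borel function $\xi$ on $G$ by
\[\xi_x=\sum_{y:p(x,y)>0}\sqrt{p(x,y)}\,\alpha_{xy}v_y.\]
The summands here are supported on the disjoint sets $xGy$, each of which is invariant under $xGx$.  Thus $\xi_x$ is a finitely supported unit vector and, for any $H\in\LL_x$,
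\begin{equation}\label{BorelBound}
\sum_{h\in H}\langle\xi_x,h\xi_x\rangle=\sum_{y:p(x,y)>0}p(x,y)\sum_{h\in\alpha_{xy}^{-1}H\alpha_{xy}}\langle v_y,hv_y\rangle<C,
\end{equation}
because $\alpha_{xy}^{-1}H\alpha_{xy}\in\LL_y$, by Proposition \ref{Invariant}.  For any $\gamma\in E\cap xGx'$, we likewise have
\[\langle\xi_x,\gamma\xi_{x'}\rangle=\sum_{y:p(x,y)p(x',y)>0}\sqrt{p(x,y)p(x',y)}\,\langle v_y,\alpha_{xy}^{-1}\gamma\alpha_{x'y}v_y\rangle.\]
As $\alpha_{xy}^{-1}\gamma\alpha_{x'y}\in F_y$, each inner product on the right is within $\delta$ of $1$.  By \eqref{Overlap}, it follows that
\begin{equation}\label{BorelInvariant}
|\langle\xi_{\rg(\gamma)},\gamma\xi_{\so(\gamma)}\rangle-1|\leq2\delta,\quad\text{for all }\gamma\in E.
\end{equation}

\emph{Step 4: a witness in $\Cc$.}
Cover $G$ with open slices $W_1,W_2,\ldots$.  Define Borel functions $f_i$ on $X$ by $f_i(\rg(\gamma))=\xi(\gamma)$, for $\gamma\in W_i\setminus\bigcup_{j<i}W_j$, and $f_i=0$ elsewhere.  At each unit, only finitely many $f_i$'s are non-zero.  Let $\mu=\rg_*m+\so_*m$.  By Lusin's theorem, we have $n\in\mathbb{N}$ and compact $L\subseteq X$ with $\mu(X\setminus L)<\delta$ such that $f_i$ vanishes on $L$, for all $i>n$, while $f_i$ and the characteristic function of $\rg[W_i]$ have continuous restrictions to $L$, for all $i\leq n$.

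For $i\leq n$, the set $L\cap\rg[W_i]$ is then compact.  So Tietze's theorem yields a compactly supported continuous function $f_i'$ on $\rg[W_i]$ agreeing with $f_i$ on $L\cap\rg[W_i]$.  Define $b\in\Cc$ by
\[b(\gamma)=\sum_{i\leq n,\,\gamma\in W_i}f_i'(\rg(\gamma)),\]
noting that $b_x=\xi_x$, for all $x\in L$.

We claim that $L$ is disjoint from the closure $D$ of $\{z\in X:bb^*(z)>C\}$ in $X$.  If not, we would have a sequence $(z_k)$ converging to some $x\in L$ with $bb^*(z_k)>C$, for all $k$.  Passing to a subsequence, we may take it to be primitive, with limit group $H\in\LL_x$.  But then \eqref{LimitSum}, \eqref{Square} and \eqref{BorelBound} yield the contradiction
\[C\leq\lim_kbb^*(z_k)=\sum_{h\in H}bb^*(h)=\sum_{h\in H}\langle\xi_x,h\xi_x\rangle<C.\]
Thus Urysohn's lemma yields continuous $f:X\rightarrow[0,1]$ which is $1$ on $L$ and $0$ on $D$.  Define $c\in\Cc$ by $c(\gamma)=f(\rg(\gamma))b(\gamma)$.  Then $cc^*(x)=f(x)^2bb^*(x)\leq C$, for all $x\in X$, so $\|cc^*\|_\infty\leq C$, by \eqref{UnitSup}.  Moreover, $|cc^*(\gamma)-1|\leq2\delta$ whenever $\gamma\in E$ and $\rg(\gamma),\so(\gamma)\in L$, by \eqref{BorelInvariant}.  The remaining $\gamma$ have measure at most $m(G\setminus E)+\mu(X\setminus L)\leq2\delta$, which proves \eqref{Goal}.
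\end{proof}

Together with \eqref{APAmenable} and Theorems \ref{Nuclear} and \ref{Duality}, this gives the promised characterisation.

\begin{cor}
$G$ has the approximation property if and only if $\Cr(G)$ is nuclear and the sums of all $\LL_x$-minorants, for all $x\in X$, have a common finite upper bound.
\end{cor}

By Proposition \ref{Countable}, this usually takes a much simpler form.

\begin{cor}\label{Torsion}
If $\Cr(G)$ is nuclear and each unit has only countably many infinite locally finite limit groups then
\[\Lambda(G)=\sup\{|H|:H\text{ is a finite limit group}\}.\]
In particular, if there is a common bound on the orders of the finite subgroups of all limit groups then $G$ has the approximation property if and only if $\Cr(G)$ is nuclear.
\end{cor}

Recall that $G$ is \emph{effective} if $X$ is the interior of $\bigcup_{x\in X}xGx$.  The next result applies, for example, to the holonomy groupoid of a foliation restricted to a transversal.

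\begin{cor}
If $G$ is effective, $X$ is a manifold and $\Cr(G)$ is nuclear then $\Lambda(G)=1$.
\end{cor}

\begin{proof}
By Corollary \ref{Torsion}, it suffices to show that limit groups are torsion-free.  So say $h\in H\in\LL_x$ and $h^n=x$, for some $n\geq1$.  Take an open slice $U\ni h$ and let $\theta=\rg\circ\so|_U^{-1}$.  As $x\in U^n\cap X$, we have an open neighbourhood $W$ of $x$ on which $\theta^n$ is defined and equal to the identity.  Let $V$ be the component of $x$ in $\bigcap_{0\leq i<n}\theta^i[W]$.  Then $\theta$ restricts to a periodic homeomorphism of the connected manifold $V$.  It fixes every point of the open set $U\cap V$, which is non-empty, by \eqref{Eventually}.  Newman's theorem \cite{Newman1931} says that a periodic homeomorphism of a connected manifold which fixes a non-empty open set pointwise must be the identity.  Thus $UV$ is an open neighbourhood of $h$ contained in the isotropy, and hence $h=x$.
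\end{proof}

\section{Counterexamples}

\subsection{Commutative Algebras}

Our first examples are group bundles over $\mathbb{N}\cup\{\infty\}$, which are non-Hausdorff relatives of those in \cite{HLS2002} (see also \cite{Hume2025}).  Given a countable abelian group $\Gamma$ and a sequence of subgroups $(H_n)$, let $G$ be the quotient of $(\mathbb{N}\cup\{\infty\})\times\Gamma$ whose fibre at $n$ is $\Gamma/H_n$ and whose fibre at $\infty$ is $\Gamma$.  The image $U_\gamma$ of $(\mathbb{N}\cup\{\infty\})\times\{\gamma\}$ is a compact open slice, which contains the unit $n$ precisely when $\gamma\in H_n$.  By \eqref{Eventually}, $\LL_\infty$ thus consists of the trivial group together with the cluster points of $(H_n)$.

As all the fibres are abelian, $\Cr(G)$ is commutative and hence nuclear.

\begin{xpl}
If $\Gamma$ is cyclic of order $k$ and $H_n=\Gamma$, for all $n$, then $\Lambda(G)=k$, by Corollary \ref{Torsion}.  So the bound in the approximation property can not always be normalised to $1$, even when it is finite.
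\end{xpl}

From now on, let $\Gamma=\bigoplus_{i\geq1}\mathbb{Z}/2\mathbb{Z}$, with basis $e_1,e_2,\ldots$.  For $k\geq0$, let $\Gamma_k$ be the subgroup generated by $e_1,\ldots,e_k$.

\begin{thm}
There is a Fell bundle over a countable commutative inverse semigroup which does not have the approximation property, even though its reduced C*-algebra is unital and commutative.
\end{thm}

\begin{proof}
Let $(H_n)$ list each $\Gamma_k$ infinitely often.  Then $\Gamma_k\in\LL_\infty$ and hence $2^k\leq\Lambda(G)$, for all $k$, by Corollary \ref{Lower}.  So we can take the bundle $(\mathcal{C}_0(s))_{s\in S}$, where $S$ consists of all compact open slices of $G$.
\end{proof}

Note this argument only uses pointwise convergence on the fibre at $\infty$ and a bound near $\infty$.  So it would not help to weaken \eqref{AP} by asking only for pointwise convergence, or for a bound on each compact subset of $X$.

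The next example shows that the countability assumption in Corollary \ref{Torsion} is needed.

\begin{xpl}
The subgroups $\ker\chi$, for characters $\chi$ of $\Gamma$, form a compact metrisable set.  Let $(H_n)$ list a countable dense subset, with each member appearing infinitely often.  Then $\LL_\infty$ consists of the trivial group and all these kernels, so every finite limit group of $G$ is trivial.

Now let $\nu$ be the distribution of $\ker\chi$, where $\chi$ is chosen according to Haar measure on the annihilator of $\Gamma_k$.  Then $\varphi_\nu$ is $1$ on $\Gamma_k$ and $\frac{1}{2}$ elsewhere.  So if $\psi$ is half the characteristic function of $\Gamma_k$ then $\varphi_\nu-\psi$ is the constant $\frac{1}{2}$, which is positive definite.  By Theorems \ref{Duality} and \ref{Main}, $2^{k-1}\leq\Lambda(G)$, for all $k$, so again $G$ does not have the approximation property.
\end{xpl}

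\subsection{Simple Algebras}

Finally, we realise the same limit groups in a groupoid of germs.  We will use the following criterion from \cite[Theorem 4.10]{CEPSS2019}: if $G$ is minimal and effective and $\{\gamma\in G:a(\gamma)\neq0\}$ has non-empty interior, for every non-zero $a\in\Cr(G)$, then $\Cr(G)$ is simple.

\begin{thm}
There is a minimal effective $G$ on the Cantor set which does not have the approximation property, even though $\Cr(G)$ is simple and nuclear.
\end{thm}

\begin{proof}
Let $X$ be the space of binary sequences $x_1x_2\ldots$ and let $o=111\ldots$.  For $j\geq1$, let $Z_j$ be the set of sequences starting with $j^2$ ones followed by a zero.  Fix a sequence $(k_j)$ taking every non-negative integer value infinitely often.  Let $e_i$ act on $Z_j$ by flipping the digit in position $j^2+1+i$ whenever $k_j<i\leq j$, and let it fix all other points.  This defines an action of $\Gamma$ by homeomorphisms fixing $o$.  Let $\Delta$ be the group generated by these and all the maps $wz\mapsto\sigma(w)z$, where $\sigma$ permutes the words $w$ of some fixed length.  Let $G$ be the groupoid of germs of $\Delta$, which is second countable, minimal and effective.

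Take $n=J^2$, for some $J\geq1$.  On sequences that do not start with $1^n$, each $e_i$ just permutes the initial words of length $n$, because $j^2+1+j\leq n$, for all $j<J$.  On the remaining sequences, $\gamma(1^nz)=1^n(\gamma\cdot z)$ defines an action of $\Gamma$ on the tails $z$.  So $\Gamma_k$ and the permutations of words of length $n$ all lie in the finite group of maps
\begin{equation}\label{Wreath}
wz\mapsto\sigma(w)(\gamma_w\cdot z),\qquad\text{where }\sigma\in\mathrm{Sym}(\{0,1\}^n)\text{ and each }\gamma_w\in\Gamma_k.
\end{equation}
Thus $\Delta$ is locally finite and hence amenable.  As $\Cr(G)$ is a quotient of $\mathcal{C}(X)\rtimes\Delta$, it is nuclear.

Next we determine the isotropy.  Near any $x$ with infinitely many zeros, a map as in \eqref{Wreath} just flips a fixed finite set of digits, so $xGx$ is trivial.  Every other point lies in the orbit of $o$.  If a map as in \eqref{Wreath} fixes $o$ then $\sigma(1^n)=1^n$, so it agrees near $o$ with an element of $\Gamma$.  Now fix $k\geq0$ and $\gamma\in\Gamma$.  For all sufficiently large $j$ with $k_j=k$, we see that $\gamma$ is the identity on $Z_j$ if $\gamma\in\Gamma_k$ and has no fixed points in $Z_j$ otherwise.  Taking $k=0$, it follows that distinct elements of $\Gamma$ have distinct germs at $o$, so $oGo=\Gamma$.  By \eqref{Eventually}, it also follows that any choice of points $z_j\in Z_j$, for those $j$ with $k_j=k$, forms a primitive sequence with limit group $\Gamma_k$.  Thus $\Lambda(G)=\infty$, by Corollary \ref{Lower}.

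It only remains to verify the simplicity criterion.  Take $a\in\Cr(G)$ and $\gamma\in G$ with $a(\gamma)\neq0$.  Multiplying $a$ on either side by the unitaries coming from $\Delta$ moves its support by homeomorphisms of $G$.  So we may assume $\gamma$ is a unit $x$ such that either $xGx$ is trivial or $x=o$.  For any primitive sequence $x_n\rightarrow x$ with trivial limit group, \eqref{LimitSum} says that $b(x_n)\rightarrow b(x)$, for all $b\in\Cc$, and this extends to the uniform limit $a$.  If $xGx$ is trivial then this applies to every sequence in $X$ converging to $x$, so $a$ is non-zero on a neighbourhood of $x$.  If $x=o$ then it applies to every choice of points $z_j\in Z_j$ with $k_j=0$, so $a$ has no zeros on at least one of these open sets $Z_j$.  In either case, the support of $a$ has non-empty interior, as required.
\end{proof}

Taking the product of $G$ with the Cuntz groupoid of $\mathcal{O}_2$ retains the limit groups $\Gamma_k$, while the resulting C*-algebra is $\Cr(G)\otimes\mathcal{O}_2\cong\mathcal{O}_2$, by \cite{KirchbergPhillips2000}.  So even $\mathcal{O}_2$ is the reduced C*-algebra of a minimal effective \'etale groupoid without the approximation property.

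\end{document}
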